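# Poisson–Dirichlet limits and explosion times for Dyson and Keller–Segel particles at critical attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Brownian particles with logarithmic attraction as $N\to\infty$ and the attraction tends to its critical value. On the line, this is Dyson's Brownian motion with $\beta N\to-2$. After normalisation and a time-change, the ranked squared distances to the centre of mass converge to Petrov's diffusion with stationary distribution ${\tt PD}(1/2,\theta)$, and every $\theta>-1/2$ occurs. We obtain an explicit limit law for the largest point of the Gaussian $\beta$-ensemble with $\beta=-2/(N+c)$. We then study the explosion time of slightly supercritical systems. For the planar Keller–Segel system, the upper bound given by the second moment is asymptotically exact. On the line, beyond the critical window, it is too large by a factor of two.

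## 1. Introduction

Brownian particles that attract one another through a logarithmic potential solve, at least formally,
$$
dX^i_t=dB^i_t-\gamma\sum_{j\ne i}\frac{X^i_t-X^j_t}{|X^i_t-X^j_t|^2}\,dt,\qquad 1\le i\le N, \tag{1.1}
$$
where $\gamma>0$ and $X^i_t\in\mathbb R^d$. For $d=2$, this is the *Keller–Segel particle system*. For $d=1$, it is *Dyson's Brownian motion* [6] with negative parameter $\beta=-2\gamma$, and a particle version of the modified Keller–Segel equation of [3].

The sum of squared distances of an isolated group of $k$ particles to its centre is a squared Bessel process, or ${\tt BESQ}$, of dimension $\delta(k)=(k-1)(d-\gamma k)$. A group of $k_0=\lceil d/\gamma\rceil$ particles therefore cannot separate once it has met. The first time $\tau$ at which $k_0$ particles meet is the *explosion time*. We measure the distance from criticality by the *excess*
$$
\kappa=N-d/\gamma,\qquad\text{so that}\qquad k_0=N-\lfloor\kappa\rfloor .
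$$

In this paper, we ask what the system looks like, and how long it lives, when $N\to\infty$ and $\kappa/N\to0$. We call the range of bounded $\kappa$ the *critical window*.

The planar system was constructed in [4, 12] below criticality, and up to explosion by Fournier and Tardy [13], who described the collisions for fixed $N$. See [25] for uniqueness in law. At $\kappa=0$, Tardy [24] obtained subsequential mean-field limits, and showed that explosion is not seen on the mean-field time scale. Fatkullin [9] observed that, in a critical scaling, the radius of the system remains random as $N\to\infty$.

For $0\le\kappa<1$, these works identify $\tau$ as the first zero of a squared Bessel process. For $\kappa\ge1$, that zero is only an upper bound, the analogue of the second moment bound for the Keller–Segel equation. We know of no earlier sharp asymptotics in this range. For the equation itself, see [16] for upper bounds on the blow-up time and [2] for the dynamics at critical mass.

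On the line, the extreme points of the Gaussian $\beta$-ensemble are well understood in the repulsive case. They have Tracy–Widom fluctuations for fixed $\beta>0$ [21], and Poisson statistics at high temperature [15, 18]. The limiting density for $\beta$ of order $1/N$ was found in [1]. The ensemble exists for all $\beta>-2/N$. To our knowledge, neither its extreme points nor their dynamics have been determined at this threshold.

### 1.1. Main results

Section 2.1 makes precise what we mean by a solution of (1.1), and shows that solutions exist. Our results hold for every solution. Initial configurations are deterministic, and we usually suppress the dependence on $N$. For a configuration $x$ with centre of mass $\bar x$, write
$$
y_i=x_i-\bar x,\qquad R=\sum_{i=1}^N|y_i|^2 .
$$
We write $y_i(t)$ and $R_t$ when $x=X_t$. By Brownian scaling, there is no loss in taking $R_0=1$.

Let $\overline\nabla=\{v_1\ge v_2\ge\cdots\ge0:\sum_i v_i\le1\}$, with the product topology. For $\alpha\in[0,1)$ and $\theta>-\alpha$, Petrov [19] constructed a diffusion on $\overline\nabla$ with generator
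$$
\mathcal B_{\alpha,\theta}=\sum_i v_i\partial_i^2-\sum_{i,j}v_iv_j\partial_i\partial_j-\sum_i(\theta v_i+\alpha)\partial_i .
$$
Its stationary distribution is the Poisson–Dirichlet distribution ${\tt PD}(\alpha,\theta)$ of [20].

Define a time-change by
$$
\rho(u)=\inf\Big\{t\ge0:\int_0^t R_s^{-1}\,ds>u\Big\},\qquad u\ge0. \tag{1.2}
$$
Let $V^N_u\in\overline\nabla$ be the decreasing rearrangement of the numbers $y_i^2/R$ at time $\rho(u)$, followed by zeros.

**Theorem 1.1** (Diffusion limit). *Let $d=1$ and $\kappa_N\to\kappa\in(-\infty,1)$, and set $\theta=-\kappa/2$. Suppose that $R_0=1$ and $V^N_0\to v\in\overline\nabla$. Then*
$$
\big(V^N_u,\ R_{\rho(u)}\big)_{u\ge0}\ \Longrightarrow\ \big(V_u,\ e^{2W_u+2(\theta-1)u}\big)_{u\ge0}
$$
*for the locally uniform topology. Here $V$ is the diffusion with generator $2\mathcal B_{1/2,\theta}$ starting from $v$, and $W$ is an independent standard Brownian motion.*

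Since $\rho(u)=\int_0^uR_{\rho(w)}dw$, this also describes the evolution in the original time. Independent, identically distributed initial positions with finite positive variance give $v=0$, after scaling. By [7], $V_u$ has sum one for all $u>0$. So the variance, initially spread over all the particles, passes immediately on this time scale to the extreme ones.

Now we turn to equilibrium. For $d=1$ and $\kappa<1$, let $\nu_N$ be the probability measure on the sphere $\mathbb S=\{\bar x=0,\ R=1\}$ with density proportional to $\prod_{i<j}|x_i-x_j|^{-2\gamma}$. We record a signed configuration by two decreasing sequences: its positive entries, and the absolute values of its negative entries. Convergence refers to the product topology.

**Theorem 1.2** (Equilibrium). *If $\kappa_N\to\kappa\in(-\infty,1)$, then $\nu_N$ converges to the law of $(\varepsilon_i\sqrt{P_i})_{i\ge1}$, where $(P_i)\sim{\tt PD}(1/2,-\kappa/2)$ and the $\varepsilon_i$ are independent fair signs, independent of $(P_i)$.*

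Throughout, $\Gamma_a$ denotes a ${\tt Gamma}(a,1)$ variable and $\varphi$ the standard normal density.

**Corollary 1.3** (The critical $\beta$-ensemble). *Fix $c>0$, and let $(x_1,\dots,x_N)$ have density proportional to*
$$
\prod_{i<j}|x_i-x_j|^{\beta}\prod_i e^{-x_i^2/2},\qquad \beta=-\frac2{N+c}.
$$
*Then $\sum_i\delta_{x_i}$ converges in distribution on $\mathbb R\setminus\{0\}$ to a Poisson process with random intensity $\Gamma_c\,x^{-2}\varphi(x)\,dx$. Moreover,*
$$
\mathbf P\Big\{\max_i x_i\le s\Big\}\longrightarrow\Big(1+\int_s^\infty\frac{\varphi(x)}{x^2}\,dx\Big)^{-c},\qquad s>0.
$$

### 1.2. Explosion times

We assume that $0\le\kappa_N=o(N)$, that $R_0=1$, and that
$$
\sum_i|y_i(0)|^2\,\mathbf 1\big\{(1+\kappa_N)|y_i(0)|^2>\eta\big\}\longrightarrow0\qquad\text{for every }\eta>0. \tag{1.3}
$$
This Lindeberg condition holds almost surely for scaled i.i.d. samples with finite positive variance.

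**Theorem 1.4** (Explosion time). *Under these assumptions, the following hold.*

1. *If $d\in\{1,2\}$ and $\kappa_N\to\infty$, then $2\kappa_N\tau\to1$ in probability.*
2. *If $d=2$ and $\kappa_N\to\kappa<\infty$, then $\tau\Rightarrow1/(2\Gamma_{1+\kappa})$.*
3. *If $d=1$, $\kappa_N\to\kappa<\infty$ and $\lfloor\kappa_N\rfloor=k$ for all large $N$, then for every $t>0$,*
$$
\mathbf P\Big\{\frac1{2\Gamma_{1+k}}\le t\Big\}\le\liminf_N\mathbf P\{\tau\le t\}\le\limsup_N\mathbf P\{\tau\le t\}\le\mathbf P\Big\{\frac1{2\Gamma_{1+\lceil\kappa\rceil}}\le t\Big\}.
$$
*In particular, $\tau\Rightarrow1/(2\Gamma_{1+k})$ when $\beta=-2/(N-k)$ for a fixed integer $k\ge0$.*

When $\kappa_N\to\infty$, the second moment bound on $\tau$ is asymptotic to $1/(d\kappa_N)$; see (2.5). It is therefore sharp in the plane, and twice the true value on the line.

On the line, (2.5) gives the limit $1/(2\Gamma_{1+\kappa/2})$ when $k=0$. Hence the limit law jumps at $\kappa=1$. When $1\le k<\kappa$, we prove only the stated bounds and do not identify a limit law.

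### 1.3. Squared Bessel processes and de-Poissonization

Here is a heuristic for the value $\alpha=1/2$. A particle far from the bulk feels a drift close to $-d\,y/|y|^2$, so $|y|^2$ is nearly a ${\tt BESQ}(-d)$. The sum $R$ of all these squares is exactly a squared Bessel process.

The superprocesses of Forman, Rizzolo, Shi and Winkel [10] have atoms that evolve as ${\tt BESQ}(-2\alpha)$ and a total mass that evolves as ${\tt BESQ}(2\theta)$. Matching dimensions gives $\alpha=d/2$. This lies in the Poisson–Dirichlet range on the line. In the plane it is the degenerate value $\alpha=1$, and the extreme particles carry a vanishing share of $R$.

The normalisation and time-change (1.2) is the *de-Poissonization* used for measure-valued processes in [10, 23]. For the planar system with fixed $N$, it appears in [13]. Our test functions in Section 5 are built from $1-e^{-r/2t}$, which in [10] is the probability that an atom of mass $r$ has descendants at time $t$.

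There are two further precedents. Petrov's generator is an algebraic degeneration of Olshanski's generators with positive Jack parameter [17]. One-parameter Poisson–Dirichlet limits occur for Brownian particles that interact through their ranks [5].

### 1.4. Organization of the paper

Section 2 constructs solutions and proves the basic generator estimate. We prove Theorem 1.1 in Section 3, and Theorem 1.2 and Corollary 1.3 in Section 4. Theorem 1.4 is proved in Section 5 for the line and in Section 6 for the plane.

## 2. Preliminaries on the particle system

### 2.1. The martingale problem

We assume throughout that $\gamma<1/3$, which holds for large $N$. Let $U$ be the open set of configurations in which no $k_0$ particles coincide. For a smooth function $F$ that is symmetric in the particles, set
$$
\mathcal GF=\frac12\Delta F-\gamma\sum_{i<j}\frac{(\nabla_iF-\nabla_jF)\cdot(x_i-x_j)}{|x_i-x_j|^2}.
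$$
By symmetry, $\nabla_iF-\nabla_jF$ vanishes on $\{x_i=x_j\}$, so each quotient is locally bounded. For $d=1$, the quotient has a smooth extension, which we use. For $d=2$, we set it to zero on $\{x_i=x_j\}$. Let $\mathcal D$ be the algebra of smooth symmetric functions with compact support in $U$.

**Definition 2.1.** A *solution* of (1.1) is a continuous process $X$, starting in $U$ and stopped at $\tau=\inf\{t:X_t\notin U\}$, such that $F(X_t)-\int_0^{t\wedge\tau}\mathcal GF(X_s)ds$ is a martingale for all $F\in\mathcal D$. For $d=1$, we list the particles in decreasing order. For $d=2$, we require the collision times before $\tau$ to form a Lebesgue-null set.

**Lemma 2.2.** *The measure $\mu(dx)=\prod_{i<j}|x_i-x_j|^{-2\gamma}dx$ is finite on compact subsets of $U$, and*
$$
\int F_1\,\mathcal GF\,d\mu=-\frac12\int\nabla F_1\cdot\nabla F\,d\mu,\qquad F\in\mathcal D,\ F_1\in C_c^\infty(U). \tag{2.1}
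$$

*Proof.* For $d=2$, local finiteness is [13, Proposition A.1]. For $d=1$, Mehta's integral $\int_{\mathbb R^k}\prod_{i<j}|x_i-x_j|^{-2\gamma}e^{-|x|^2/2}dx$ is finite when $\gamma k<1$; see [11]. We apply this to each group of coinciding particles of a point of $U$.

Now replace $|x_i-x_j|^2$ by $|x_i-x_j|^2+\varepsilon$ in both $\mu$ and $\mathcal G$. Then (2.1) is ordinary integration by parts. Let $\varepsilon\downarrow0$ and use dominated convergence. ∎

**Proposition 2.3.** *For $d=1$, there is a solution from every ordered configuration in $U$. For $d=2$ and $\kappa\ge0$, the process of [13], started from distinct points, is a solution.*

*Proof.* Let $d=1$. We check the positive maximum principle. Suppose that $F\in\mathcal D$ attains a nonnegative maximum at $x\in U$. Then $\nabla F(x)=0$, so pairs with $x_i\ne x_j$ contribute nothing to $\mathcal GF(x)$.

On a maximal group of $k$ coinciding particles, the Hessian of $F$ has a common diagonal entry $h$ and, if $k\ge2$, a common off-diagonal entry $h'$. The group contributes
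$$
\frac{kh}2-\gamma\binom k2(h-h')=\frac12\big(h+(k-1)h'\big)+\frac12(k-1)(1-\gamma k)(h-h').
$$
This is nonpositive, because the Hessian is negative semidefinite and $\gamma k<1$.

By [8, Theorem 4.5.4], the martingale problem has a càdlàg solution in the one-point compactification of the ordered configurations in $U$. Applying it to $(F-a)^2$ and $(F-a)^4$, with $a=F(X_s)$, gives
$$
\mathbf E\big[(F(X_t)-F(X_s))^4\big]\le C_F(t-s)^2 .
$$
Hence the paths are continuous.

Let $\tau$ be the hitting time of the added point. Before $\tau$, the process $\sum_i(X^i)^2$ has constant drift and quadratic variation $4\int\sum_i(X^i)^2ds$, so it is bounded on bounded intervals. On $\{\tau<\infty\}$, every power sum then has bounded drift and finite quadratic variation on $[0,\tau)$, and converges at $\tau$. So $X$ has a limit at $\tau$, which lies outside $U$.

Let $d=2$. By [13, Proposition 2 and Theorem 5], the process there is associated with the form $\frac12\int|\nabla F|^2d\mu$ with core $C_c^\infty(U)$. From distinct points, it has a density at positive times and a limit at $\tau$. By (2.1), each $F\in\mathcal D$ lies in the domain of its generator, with image $\mathcal GF$. The existence of densities gives the martingale property from any positive time, and hence from time zero. It also shows that collision times form a null set. ∎

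By localisation, for every smooth $F(t,x)$ that is symmetric in $x$, the process
$$
F(t\wedge\tau,X_{t\wedge\tau})-\int_0^{t\wedge\tau}(\partial_s+\mathcal G)F(s,X_s)\,ds \tag{2.2}
$$
is a continuous local martingale with quadratic variation $\int_0^{t\wedge\tau}|\nabla F|^2ds$.

### 2.2. Linear statistics

Write $\langle f\rangle=\sum_if(y_i)$ and $H_f(x,y)=(\nabla f(x)-\nabla f(y))\cdot(x-y)/|x-y|^2$. Direct differentiation gives
$$
\mathcal G\langle f\rangle=\frac12\Big(1-\frac1N\Big)\langle\Delta f\rangle-\gamma\sum_{i<j}H_f(y_i,y_j), \tag{2.3}
$$
$$
\nabla\langle f\rangle\cdot\nabla\langle g\rangle=\langle\nabla f\cdot\nabla g\rangle-\frac1N\langle\nabla f\rangle\cdot\langle\nabla g\rangle. \tag{2.4}
$$
Taking $f=g=|\cdot|^2$ shows that $R$ is a ${\tt BESQ}(\delta)$ up to time $\tau$, where
$$
\delta=\delta(N)=-(N-1)\gamma\kappa .
$$
If $R_\tau>0$, we continue $R$ as a ${\tt BESQ}(\delta)$ on an enlarged space. Let $\zeta$ be its first zero. For $\delta<2$, it is classical [14] that
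$$
\zeta\overset{d}{=}R_0/(2\Gamma_{1-\delta/2}). \tag{2.5}
$$

Suppose that $\kappa\ge0$. Then $\tau\le\zeta$, with equality if $\kappa<1$. Since $R$ is a supermartingale,
$$
\mathbf P\{\sigma_K\le\tau\}\le1/K,\qquad\text{where }\sigma_K=\inf\{t:R_t\ge KR_0\}. \tag{2.6}
$$
At time $\tau$, some $k_0$ of the $y_i$ have a common value $y_*$. The other $\lfloor\kappa\rfloor$ sum to $-k_0y_*$, so the Cauchy–Schwarz inequality gives
$$
k_0|y_*|^2\le\kappa R_\tau/k_0. \tag{2.7}
$$

The next estimate is the basis of all our results on the line. For smooth $f$ with $f(0)=f'(0)=0$, define
$$
\Lambda f(y)=\frac12f''(y)-\frac{f'(y)}y+\frac12f''(0).
$$

**Lemma 2.4.** *Let $d=1$, and let $f$ be as above, possibly complex-valued. Suppose that $|f^{(4)}|$ and $|f^{(6)}|$ are at most $M$ on $[-\sqrt R,\sqrt R]$. Then, for an absolute constant $C$,*
$$
\Big|\mathcal G\langle f\rangle-\langle\Lambda f\rangle-\frac\delta2f''(0)\Big|\le CM\gamma\,(|\kappa|+R)\,R .
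$$

*Proof.* The left side vanishes for $f(y)=y^2$, so we may assume that $f''(0)=0$. Put
$$
D(x,y)=H_f(x,y)-H_f(x,0)-H_f(0,y).
$$
Since $H_f(y,y)=f''(y)$, $H_f(y,0)=f'(y)/y$ and $\gamma N=1+\gamma\kappa$, equation (2.3) becomes
$$
\mathcal G\langle f\rangle=\langle\Lambda f\rangle+\frac{\gamma\kappa}{2N}\langle f''\rangle-\gamma\kappa\Big\langle\frac{f'(y)}y\Big\rangle-\frac\gamma2\sum_{i,j}D(y_i,y_j).
$$
The functions $f''$ and $f'(y)/y=\int_0^1f''(uy)du$ vanish at zero and have second derivatives bounded by $M$. As $\sum_iy_i=0$, their sums over the particles are $O(MR)$.

The function $D$ vanishes on both axes. From $H_f(x,y)=\int_0^1f''(ux+(1-u)y)du$, we get $|\partial_x^2\partial_y^2D|\le M$. Taylor's formula in each variable yields
$$
\big|D(x,y)-x\,\partial_xD(0,y)-y\,\partial_yD(x,0)+xy\,\partial_x\partial_yD(0,0)\big|\le Mx^2y^2/4 .
$$
Each of the three correction terms is linear in one variable, so it sums to zero over the pairs $(y_i,y_j)$. Hence $|\sum_{i,j}D(y_i,y_j)|\le MR^2/4$. ∎

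## 3. The de-Poissonized process

In this section and the next, $d=1$, $\kappa_N\to\kappa<1$ and $\theta=-\kappa/2$. Then $\delta\to2\theta$.

### 3.1. The generator on power sums

Let $p_k=\sum_iy_i^k$, so that $p_1=0$ and $p_2=R$. The *weight* of a monomial $p_{k_1}\cdots p_{k_l}$ is $k_1+\cdots+k_l$. Let
$$
\mathcal A=\sum_i\Big(\frac12\partial_i^2-\frac1{y_i}\partial_i\Big),
$$
acting on polynomials in $p_3,p_4,\dots$, with the $y_i$ treated as free variables. It is determined by the chain rule and the formulas
$$
\mathcal Ap_k=\frac{k(k-3)}2p_{k-2},\qquad \mathcal A(p_kp_l)-p_k\mathcal Ap_l-p_l\mathcal Ap_k=kl\,p_{k+l-2}. \tag{3.1}
$$
After applying $\mathcal A$, we set $p_2=1$. Thus $\mathcal A$ preserves this algebra, lowers the weight, and does not depend on $N$.

**Lemma 3.1.** *Let $P$ be a polynomial in $p_3,p_4,\dots$, homogeneous of weight $n$, and let $\Phi=R^{-n/2}P$. Then $\nabla\Phi\cdot\nabla R=0$. The function $R\,\mathcal G\Phi$ is invariant under translations and dilations, and uniformly on $\mathbb S$,*
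$$
R\,\mathcal G\Phi=\mathcal AP-\lambda_nP+o(1),\qquad\lambda_n=\frac n2(n-2-\kappa).
$$

*Proof.* Euler's identity gives $\nabla R\cdot\nabla P=2nP$. Together with $|\nabla R|^2=4R$, this proves the first claim. The invariance is clear. Using $\mathcal GR=\delta$, the product rule gives
$$
R\,\mathcal G\Phi=R^{1-n/2}\mathcal GP-\frac n2(n-2+\delta)\Phi .
$$
On $\mathbb S$, we have $|p_k|\le1$ for $k\ge2$. For $k,l\ge3$, Lemma 2.4 gives $\mathcal Gp_k=\frac12k(k-3)p_{k-2}+O(1/N)$, and (2.4) gives $\nabla p_k\cdot\nabla p_l=kl\,p_{k+l-2}+O(1/N)$. Comparing with (3.1), we obtain $\mathcal GP=\mathcal AP+O(1/N)$. ∎

### 3.2. Proof of Theorem 1.1

We first recall the precise result of [19]. The functions $\pi_m(v)=\sum_iv_i^m$, $m\ge2$, generate with the constants a dense subalgebra $\mathcal P$ of $C(\overline\nabla)$. On $\mathcal P$, the second-order operator $\mathcal B=\mathcal B_{\alpha,\theta}$ is given by
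$$
\mathcal B\pi_m=m(m-1-\alpha)\pi_{m-1}-m(m-1+\theta)\pi_m,
$$
$$
\mathcal B(\pi_m\pi_l)-\pi_m\mathcal B\pi_l-\pi_l\mathcal B\pi_m=2ml(\pi_{m+l-1}-\pi_m\pi_l),
$$
with the convention $\pi_1=1$. Its closure generates a Feller diffusion with stationary distribution ${\tt PD}(\alpha,\theta)$. In particular, its martingale problem is well posed.

On $\mathbb S$, put $v_i=y_i^2$, so that $\pi_m=p_{2m}$. Note that $\lambda_{2m}=2m(m-1+\theta)$ and $\lambda_{2m+2l}-\lambda_{2m}-\lambda_{2l}=4ml$. By (3.1), every monomial $P$ of weight $n$ in $p_4,p_6,\dots$ therefore satisfies
$$
\mathcal AP-\lambda_nP=2\mathcal B_{1/2,\theta}P. \tag{3.2}
$$

For large $N$ we have $\kappa_N<1$, so there is no explosion before $\zeta$. By Lamperti's relation [22, Chapter XI], $\rho$ maps $[0,\infty)$ onto $[0,\zeta)$, and
$$
R_{\rho(u)}=\exp\big(2W^N_u+(\delta-2)u\big)
$$
for a standard Brownian motion $W^N$.

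Let $P\in\mathcal P$, and let $h$ be smooth and bounded with bounded derivatives. We apply (2.2) and change time. By Lemma 3.1 and (3.2),
$$
P(V^N_u)h(W^N_u)-\int_0^u\Big(2\mathcal B_{1/2,\theta}P(V^N_w)\,h(W^N_w)+\frac12P(V^N_w)\,h''(W^N_w)+e^N_w\Big)dw
$$
is a martingale, where $|e^N_w|$ is bounded by a deterministic sequence tending to zero. There is no cross term, since $\nabla\Phi\cdot\nabla R=0$.

Take $h=1$. As $\overline\nabla$ is compact, [8, Theorems 3.9.1 and 3.9.4] show that $(V^N)$ is tight. So $(V^N,W^N)$ is tight, with continuous limit points. Each limit point solves the martingale problem for $2\mathcal B_{1/2,\theta}+\frac12\partial_w^2$ on product functions, starting from $(v,0)$. Both marginal problems are well posed. By [8, Theorem 4.10.1], the solution is unique and has independent components. ∎

## 4. Equilibrium at the critical temperature

*Proof of Theorem 1.2.* When $\kappa_N<1$, we have $\mathbb S\subset U$. In polar coordinates,
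$$
\mu(dx)=\text{const}\cdot d\bar x\;R^{\delta/2-1}dR\;d\nu_N, \tag{4.1}
$$
and $\nu_N$ is well defined by Lemma 2.2.

Let $\Phi$ be as in Lemma 3.1. In (2.1), take a nonzero $F_1\ge0$ that is a smooth function of $(\bar x,R)$ with compact support in $\mathbb R\times(0,\infty)$. Take $F\in\mathcal D$ equal to $\Phi$ near the support of $F_1$. The right side of (2.1) vanishes, so (4.1) gives
$$
\int R\,\mathcal G\Phi\,d\nu_N=0 .
$$

The space of signed configurations with sum of squares at most one is compact. The functions $p_k$, $k\ge3$, are continuous on it, since the $i$th largest absolute value is at most $i^{-1/2}$. They separate points, since $p_4,p_5,\dots$ are the moments of $\sum_iy_i^4\delta_{y_i}$. So the polynomials in these functions determine distributions. By Lemma 3.1, any limit point $\nu$ of $(\nu_N)$ satisfies
$$
\lambda_n\int P\,d\nu=\int\mathcal AP\,d\nu \tag{4.2}
$$
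for $P$ homogeneous of weight $n$. Here $\lambda_n>0$ for all $n\ge3$, because $\kappa<1$. Hence (4.2) determines all moments, by induction on the weight.

By (3.2), the equations for even power sums are those satisfied by the stationary distribution of $\mathcal B_{1/2,\theta}$. So the ranked squares have distribution ${\tt PD}(1/2,\theta)$ under $\nu$.

It remains to identify the signs. For $\mathbf k=(k_1,\dots,k_l)$, let $M_{\mathbf k}=\sum y_{i_1}^{k_1}\cdots y_{i_l}^{k_l}$, summed over distinct indices. Those with all $k_j\ge3$, together with the constants, span our algebra. Writing $e_j$ for the unit vectors, we have the identities
$$
\mathcal AM_{\mathbf k}=\sum_j\frac{k_j(k_j-3)}2M_{\mathbf k-2e_j},\qquad M_{(2,\mathbf k)}=p_2M_{\mathbf k}-\sum_jM_{\mathbf k+2e_j}.
$$
The coefficient in the first sum vanishes when $k_j=3$. The second identity removes an entry equal to $2$.

Consequently, if $\mathbf k$ has an odd entry, then $\mathcal AM_{\mathbf k}$ is a combination of spanning functions of smaller weight, each with an odd entry. By (4.2) and induction, $\int M_{\mathbf k}d\nu=0$ for all such $\mathbf k$. If all entries are even, $M_{\mathbf k}$ depends only on the squares. These are exactly the moments obtained by attaching independent fair signs. ∎

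*Proof of Corollary 1.3.* Here $\kappa=-c$ and $\theta=c/2$. By (4.1), the variables $\bar x$, $R$ and $y/\sqrt R$ are independent. The first is centred normal with variance $1/N$, the second is distributed as $2\Gamma_{\delta/2}$, and the third has law $\nu_N$. By Theorem 1.2, the largest and smallest points converge jointly to those of $(\varepsilon_i\sqrt{2\Gamma_\theta P_i})_{i\ge1}$, with $\Gamma_\theta$ independent of the rest.

By [20, Proposition 21], if $(P_i)\sim{\tt PD}(\alpha,\theta)$ with $\alpha,\theta>0$, the points $\Gamma_\theta P_i$ form a Poisson process with random intensity
$$
\Gamma_{\theta/\alpha}\,\frac{\alpha}{\Gamma(1-\alpha)}\,u^{-1-\alpha}e^{-u}\,du .
$$
Take $\alpha=1/2$, substitute $u=x^2/2$, and divide the intensity equally between the two signs. This gives $\Gamma_c\,x^{-2}\varphi(x)dx$. The formula for the maximum follows from $\mathbf E[e^{-a\Gamma_c}]=(1+a)^{-c}$. ∎

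## 5. Explosion times on the line

In this section $d=1$. For $T>0$ and $t<T$, put $s_t=1/(2(T-t))$. Since $ds_t/dt=2s_t^2$, the drift of $F(s_t,X_t)$ is $\mathcal LF$, where $\mathcal L=\mathcal G+2s^2\partial_s$. We will use the identity
$$
\Big(\frac12\partial_y^2-\frac1y\partial_y+2s^2\partial_s\Big)e^{-sy^2}=s\,e^{-sy^2}. \tag{5.1}
$$

### 5.1. Counting distant particles

Given a configuration $x$ and $s>0$, mark the particles independently, with probabilities $1-e^{-sy_i^2}$. Let $q_j(s,x)$ be the probability that exactly $j$ are marked, and let $\Psi_j=q_0+\dots+q_j$.

**Lemma 5.1.** *Suppose that $\kappa_N\to\kappa\in\mathbb R$, and fix $j$, $K$ and $S$. Uniformly over $R\le K$ and $0<s\le S$,*
$$
\mathcal L\Psi_j=s(\kappa-j)\,q_j+o(1).
$$

*Proof.* Let $\psi(y)=e^{-sy^2}+z(1-e^{-sy^2})$, so that
$$
G:=\sum_jq_jz^j=\prod_i\psi(y_i).
$$
Take $z\in\mathbb C$ with $|z|=e^{-SK}/3$. Then $\operatorname{Re}\psi\ge\frac23e^{-SK}$ on $[-\sqrt K,\sqrt K]$. So $f=\log\psi$ is smooth and even there, with uniformly bounded derivatives of each order. Also, $f(0)=0$ and $f''(0)=-2s(1-z)$.

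Since $\sum_iy_i=0$, we have $\langle f'\rangle=O(1)$. Lemma 2.4 and (2.4), applied to $G=e^{\langle f\rangle}$, give
$$
\frac{\mathcal LG}G=\Big\langle\Lambda f+\frac12f'^2+2s^2\partial_sf\Big\rangle+\kappa s(1-z)+o(1).
$$
By (5.1), the function in brackets equals
$$
s(1-z)\Big(\frac{e^{-sy^2}}{\psi}-1\Big)=-s(1-z)\,z\,\partial_zf .
$$
As $|G|\le1$, we obtain $\mathcal LG=s(1-z)(\kappa-z\partial_z)G+o(1)$, uniformly on the circle. Now divide by $1-z$, use $\sum_j\Psi_jz^j=G/(1-z)$, and extract the coefficient of $z^j$ by Cauchy's formula. ∎

### 5.2. Collapse of a small core

Lemma 5.1 detects times at which all but $k$ particles are close together. We must show that explosion then follows quickly, uniformly in $N$. Let $C_t$ be the sum of the $N-k$ smallest of the numbers $y_i(t)^2$.

**Lemma 5.2.** *Fix an integer $k\ge0$, $K>1$ and $\eta\in(0,1)$. There are $b>0$ and $N_0$ with the following property. If $N\ge N_0$, $\lfloor\kappa\rfloor=k$ and $R_0=1$, then for every $t_0\ge0$,*
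$$
\mathbf P\{C_{t_0}\le b,\ \tau\wedge\sigma_K>t_0+\eta\}\le\eta .
$$

*Proof.* Take $\varepsilon>0$ with $(k+1)\varepsilon^2<1/100$, and put $b=\varepsilon^{2k+2}$. We work conditionally on the past at $t_0$, on the event $\{C_{t_0}\le b,\ \tau\wedge\sigma_K>t_0\}$, and we count time from $t_0$.

At most $k$ particles satisfy $|y_i|>\varepsilon^{k+1}$. So for some $\ell\in\{1,\varepsilon,\dots,\varepsilon^k\}$, no particle satisfies $\varepsilon\ell<|y_i|\le\ell$. Let $J$ be the set of indices with $|y_i|\le\varepsilon\ell$ at this time. Let $\bar y_J$ be the mean of these particles, and put
$$
Q=\sum_{i\in J}(y_i-\bar y_J)^2 .
$$
Then $|J|\ge N-k=k_0$, so $\delta(|J|)\le0$, and $Q>0$ before $\tau$. Initially $Q\le(k+1)\varepsilon^2\ell^2$.

Let $\xi$ be the first time at which one of the following occurs:

- (a) the time $\tau\wedge\sigma_K$ is reached;
- (b) $Q=\ell^2/100$;
- (c) $|y_j|=\ell/2$ for some $j\notin J$.

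Up to time $\xi$, we have $|\bar y_J|\le\sqrt{kK}/(N-k)$. This is at most $\varepsilon^k/10\le\ell/10$ for large $N$, so $|y_i|\le\ell/5$ for all $i\in J$. Thus $J=\{i:|y_i|<\ell/3\}$, and $Q$ agrees near the path with a smooth symmetric function.

We have $|\nabla Q|^2=4Q$. Using $\sum_{i\in J}(y_i-\bar y_J)=0$, we also find, for large $N$,
$$
\mathcal GQ=\delta(|J|)+2\gamma\sum_{j\notin J}\sum_{i\in J}\frac{(y_i-\bar y_J)^2}{(y_i-y_j)(\bar y_J-y_j)}\le\frac{2\gamma kQ}{(3\ell/10)^2}\le\frac12 .
$$
The drift of $\sqrt Q$ before $\xi$ is therefore $(\mathcal GQ-1)/(2\sqrt Q)\le-2/\ell$. By optional stopping and Fatou's lemma,
$$
\mathbf E\big[\sqrt{Q_\xi}\big]+\frac2\ell\,\mathbf E[\xi]\le\sqrt{k+1}\;\varepsilon\ell .
$$
So $\mathbf E[\xi]\le c_k\varepsilon\ell^2$, and (b) occurs at $\xi$ with probability at most $c_k\varepsilon$. Here and below, $c_k$ depends only on $k$.

For (c), let $\chi(y)=\chi_0(y/\ell)$, where $\chi_0\ge0$ is a fixed smooth function supported in $\{1/4\le|y|\le1\}$, with $\chi_0(\pm1/2)=1$. Initially $\langle\chi\rangle=0$. Before $\xi$, only the terms of (2.3) with an index outside $J$ are nonzero. Hence
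$$
|\mathcal G\langle\chi\rangle|\le(k/2+\gamma kN)\,\|\chi''\|_\infty\le c_k\ell^{-2}.
$$
So (c) occurs at $\xi$ with probability at most $c_k\ell^{-2}\mathbf E[\xi]\le c_k\varepsilon$.

Finally, $\mathbf P\{\xi>\eta\}\le c_k\varepsilon/\eta$. For small enough $\varepsilon$, these three bounds sum to at most $\eta$. ∎

### 5.3. Proof of Theorem 1.4 for $d=1$

*Proof of part 3.* Condition (1.3) now says that $\max_i|y_i(0)|\to0$. Since $R_0=1$, the initial number of marked particles converges to a Poisson variable with mean $1/2T$. Thus
$$
\Psi_j(s_0,X_0)\longrightarrow F_j(T):=\mathbf P\{1/(2\Gamma_{1+j})\le T\}. \tag{5.2}
$$
Write $\omega=\tau\wedge\sigma_K$.

For the upper bound, take $j=\lceil\kappa\rceil$ and $T>t$. By Lemma 5.1, the drift of $\Psi_j$ is at most $o(1)$ up to time $t\wedge\omega$. Hence
$$
\mathbf E\big[\Psi_j(s_{t\wedge\omega},X_{t\wedge\omega})\big]\le F_j(T)+o(1).
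$$
On $\{\tau\le t\wedge\sigma_K\}$, inequality (2.7) shows that, with probability $1-o(1)$, none of the $k_0$ coinciding particles is marked at time $\tau$. There are only $k\le j$ others, so $\Psi_j\ge1-o(1)$ at that time. With (2.6), this gives
$$
\limsup_N\mathbf P\{\tau\le t\}\le F_j(T)+1/K .
$$
Now let $K\to\infty$ and $T\downarrow t$.

For the lower bound, take $j=k$. Fix $T$, $K$ and $\eta$, and choose $b$ as in Lemma 5.2. Put $b'=b/(2k+2)$.

Suppose that the $N-k$ smallest squares in a configuration have sum greater than $b$. Then there are $k+1$ disjoint groups of particles, each with sum of squares at least $b'$. Indeed, if the $(k+1)$st largest square is at least $b'$, we take single particles. Otherwise, we form groups successively from the $N-k$ smallest squares, each with sum in $[b',2b')$. If at most $k$ particles are marked, then some group has no mark. So for such a configuration,
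$$
\Psi_k\le(k+1)e^{-sb'} .
$$

Let $t_0=T-h$, with $0<h<T$. Since $k\le\kappa$, Lemma 5.1 and (5.2) give
$$
\begin{aligned}
F_k(T)&\le\mathbf E\big[\Psi_k(s_{t_0\wedge\omega},X_{t_0\wedge\omega})\big]+o(1)\\
&\le\mathbf P\{\omega\le t_0\}+\mathbf P\{\omega>t_0,\ C_{t_0}\le b\}+(k+1)e^{-b'/2h}+o(1)\\
&\le\mathbf P\{\tau\le T+\eta\}+1/K+\eta+(k+1)e^{-b'/2h}+o(1).
\end{aligned}
$$
The last step uses Lemma 5.2 and (2.6). Let $N\to\infty$ and then $h\downarrow0$. Finally, take $T=t-\eta$, and let $K\to\infty$ and $\eta\downarrow0$. ∎

*Proof of part 1 for $d=1$.* We write $\kappa=\kappa_N$ and rescale so that $R_0=\kappa$. We must show that $\tau\to1/2$ in probability. Fix $0<t_1<T$, and set
$$
Z_t=\frac1\kappa\sum_i\big(1-e^{-s_ty_i(t)^2}\big),\qquad t\le t_1\wedge\tau .
$$
By (1.3), $Z_0\to1/2T$. The process $R/\kappa$ has nonpositive drift and quadratic variation $4\kappa^{-2}\int R\,dt$. So $R\le2\kappa$ on $[0,t_1\wedge\tau]$ with probability tending to one, and we may stop at $\sigma_2$.

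For $f(y)=1-e^{-sy^2}$, identity (5.1) gives $\Lambda f+2s^2\partial_sf=sf$. Also, $f''(0)=2s$ and $\delta/\kappa\to-1$. The derivatives of $f$ are bounded on $\mathbb R$, so the error in Lemma 2.4 is $O(\kappa^2/N)=o(\kappa)$. Thus $Z$ has drift $s_t(Z_t-1)+o(1)$. By (2.4), its quadratic variation is $O(1/\kappa)$.

It follows that $\sqrt{T-t}\,(Z_t-1)$ has drift and quadratic variation tending to zero. Therefore
$$
Z_t=1+\Big(\frac1{2T}-1\Big)\sqrt{\frac T{T-t}}+o(1) \tag{5.3}
$$
in probability, uniformly on $[0,t_1\wedge\tau]$.

Suppose that $T<1/2$. Then (5.3) keeps $Z$ above $1/2T-o(1)$, and $1/2T>1$. At explosion, however, (2.7) gives
$$
Z_\tau\le1+s_\tau R_\tau/k_0=1+o(1).
$$
So $\mathbf P\{\tau\le t_1\}\to0$ for every $t_1<1/2$.

Suppose that $T>1/2$. For $t_1$ close to $T$, the main term of (5.3) is negative at $t_1$. Since $Z\ge0$, we conclude that $\mathbf P\{\tau<T\}\to1$. ∎

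## 6. Explosion times in the plane

Let $d=2$. We show that the particles left outside the exploding cluster carry a negligible part of the initial variance. Put $n=1+\kappa_N$, and rescale so that $R_0=n$. We have
$$
-\frac\delta2=\kappa_N\,\frac{N-1}{N-\kappa_N}=\kappa_N(1+o(1)). \tag{6.1}
$$
By (2.5), both $\zeta$ and $1/\zeta$ are then tight.

**Proposition 6.1.** *Under the assumptions of Theorem 1.4, $R_\tau/R_0\to0$ and $\tau/\zeta\to1$ in probability.*

*Proof.* Fix $K,T>1$ and $0<a<\eta<1$. Choose a smooth nondecreasing function $w$ with
$$
w=0\text{ on }[0,a^2],\qquad w=1\text{ on }[a,\infty),\qquad rw'(r)\le\frac2{\log(1/a)} .
$$
Define $f(y)=g(|y|^2)$, where $g(0)=0$ and $g'(r)=w(r)\,r/(r+\eta)$. Then $f$ vanishes on $\{|y|\le a\}$ and has a bounded Hessian. Moreover,
$$
|\nabla f(y)|\le2|y|,\qquad \frac{(|y|^2-\eta)^+}2\le f(y)\le|y|^2 .
$$
With $r=|y|^2$, we compute
$$
Lf(y):=\frac12\Delta f(y)-2H_f(y,0)=2r^2\Big(\frac{g'(r)}r\Big)'\le\frac{4r}{\eta\log(1/a)}. \tag{6.2}
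$$

We claim that $\mathcal G\langle f\rangle=\langle Lf\rangle+o(n)$, uniformly on $\{R\le Kn\}$. Let $O=\{i:|y_i|>a\}$, so that $|O|\le Kn/a^2$. Only terms with an index in $O$ contribute to (2.3).

Fix $\varepsilon<a/2$. At most $Kn/\varepsilon^2$ particles have $|y_j|>\varepsilon$, and $H_f$ is bounded. For $i\in O$ and $|y_j|\le\varepsilon$, we have
$$
|H_f(y_i,y_j)-H_f(y_i,0)|\le|\nabla f(y_i)|\,\frac{|y_j|}{|y_i|\,|y_i-y_j|}\le\frac{4\varepsilon}a .
$$
Therefore
$$
|\mathcal G\langle f\rangle-\langle Lf\rangle|\le C_f\,|O|\Big(\frac1N+|\gamma N-2|+\frac\varepsilon a+\frac{\gamma Kn}{\varepsilon^2}\Big).
$$
Since $\gamma N\to2$ and $\gamma n\to0$, the claim follows on letting $N\to\infty$ and then $\varepsilon\downarrow0$.

By (1.3), $\langle f\rangle=o(n)$ at time zero. Hence (2.2) and (6.2) give
$$
\frac1n\,\mathbf E\big[\langle f\rangle_{\tau\wedge\sigma_K\wedge T}\big]\le\frac{4KT}{\eta\log(1/a)}+o(1).
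$$
At time $\tau$, by (2.7), the $\lfloor\kappa_N\rfloor$ particles outside the cluster have sum of squares at least $(1-\kappa_N/k_0)R_\tau$. Thus
$$
2\langle f\rangle_\tau\ge(1-\kappa_N/k_0)R_\tau-\eta n .
$$
Combining the last two inequalities, we obtain
$$
\limsup_N\mathbf E\big[R_\tau/n;\ \tau\le\sigma_K\wedge T\big]\le\eta+\frac{8KT}{\eta\log(1/a)} .
$$
Letting $a\downarrow0$ and then $\eta\downarrow0$ shows that the left side is zero. By (2.6) and the tightness of $\zeta\ge\tau$, it follows that $R_\tau/n\to0$ in probability.

By the strong Markov property and scaling, $\zeta-\tau$ has the distribution of $(R_\tau/n)\zeta'$, where $\zeta'$ is an independent copy of $\zeta$. So $\zeta-\tau\to0$ in probability. Since $1/\zeta$ is tight, $\tau/\zeta\to1$. ∎

*Proof of Theorem 1.4 for $d=2$.* Return to the normalisation $R_0=1$. By (2.5) and (6.1), $\zeta$ is distributed as $1/(2\Gamma_{1+\kappa_N(1+o(1))})$. Proposition 6.1 now gives part 2. It also gives part 1, by the law of large numbers for gamma variables. ∎
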